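# A universal band for the thermal level shifts of Bose gases in anisotropic traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error of the *equivalent zero-temperature condensate* (EZC) approximation to the Hartree-Fock-Bogoliubov-Popov spectrum is determined analytically, for all levels and any fixed anisotropy of a harmonic trap. For large atom number $N$ at fixed $gN$ and $T/T_c$ we construct the self-consistent solution. We prove that every level shift lies, up to $O(N^{-2/3})$, between two explicit functions of $E/T$. These functions do not depend on the anisotropy, and both are attained. We also obtain the leading shift of the low-lying modes and, in closed form at weak coupling, the violation of Kohn's theorem.

## I. INTRODUCTION

Collective frequencies of trapped condensates have been measured over a wide range of temperatures [1]. A standard description is given by the Hartree-Fock-Bogoliubov (HFB)-Popov equations [2,3], in which quasiparticles move in the field of the condensate and of a static thermal cloud. Dodd *et al.* [4] found that their lowest frequencies are nearly those of a zero-temperature gas with the same number of condensed atoms. This is the EZC approximation.

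Reidl, Csordás, Graham and Szépfalusy [5] tested it numerically for 2000 atoms. They found close agreement at low energy throughout the range of axial anisotropies. At higher energy they found a growing and fluctuating discrepancy, which they expected to approach the difference $\Delta\mu$ of the chemical potentials. They also observed a small violation of Kohn's theorem. Further numerical results are given in [6]. Olshanii [7] derived formal first-order expressions for thermal shifts, and Morgan [8] noted that the Popov shifts are governed by the spatial variation of the thermal density.

Rigorous work has established the Bogoliubov spectrum of the trapped gas at zero temperature [9]. At positive temperature it has established condensation into the Gross-Pitaevskii state [10], in the scaling used below. We know of no error bound for the EZC spectrum, and of no law for the passage from small to large shifts.

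This paper has two aims. The first is to solve the HFB-Popov equations with an error for the thermal density that is uniform in space. The second is to deduce the EZC error of every level. The main result is Eq. (19). The error is $O(N^{-2/3})$ for a fixed level, grows like $\sqrt E$, and saturates at $\Delta\mu\sim N^{-1/2}$ when $E$ exceeds $T$. Its scatter is confined to a band whose edges belong to linear and circular classical orbits.

Averaging a perturbation over classical orbits is an idea of Weinstein [11], developed for oscillators in [12]. Here it is combined with a concavity argument. This gives a bound for each individual level that requires no condition on the frequency ratios.

## II. THEORY

We set $\hbar$, $k_B$ and the atomic mass equal to one, and write

$$U=\tfrac12\sum_{i=1}^3\omega_i^2x_i^2,\qquad H_0=-\tfrac12\nabla^2+U,\qquad g=4\pi a>0 .$$

Let $\sqrt{N_c}\,\phi$ be the condensate wave function and $\tilde n$ the noncondensate density. With $\lambda=gN_c$, $W=2g\tilde n$ and $K=\lambda\phi^2$, define

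$$h=H_0+W+K-\mu,\qquad L=h+K,\qquad A=h+2K. \tag{1}$$

The HFB-Popov equations are $h\phi=0$, with $\phi>0$ and $\|\phi\|=1$, together with

$$Lu_j+Kv_j=E_ju_j,\qquad Lv_j+Ku_j=-E_jv_j,\qquad \|u_j\|^2-\|v_j\|^2=1, \tag{2}$$

$$\tilde n=\sum_{E_j>0}\left[(|u_j|^2+|v_j|^2)f(E_j)+|v_j|^2\right],\qquad N=N_c+\int\tilde n . \tag{3}$$

Here $f(z)=(e^{z/T}-1)^{-1}$. We consider solutions with $N_c>0$ and with $\tilde n$ bounded and vanishing at infinity.

The EZC has the same $\lambda$ and $W=0$. Its quantities are denoted $E_j^0,\mu_0,\phi_0,K_0$, and $\Delta\mu=\mu-\mu_0$. Levels are paired in increasing order, counting multiplicities and the zero mode $E_0=0$. This may be done in the whole spectrum or within a symmetry sector, and all results hold for either choice. The ordered eigenvalues of an operator $X$ are written $\epsilon_j(X)$.

For the moment regard $\lambda>0$ and a bounded real $W$ as independent. The equation $h\phi=0$ then has a unique positive normalized solution, the Gross-Pitaevskii minimizer, which decays exponentially [13]. The operator $h\ge0$ has kernel $\phi$, and $L$ and $A$ are strictly positive. Put

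$$\chi=A^{-1}\phi>0,\qquad \kappa=\langle\phi,\chi\rangle>0 .$$

The linearized equation is invertible, so $\mu$ and $\phi\in{\rm Dom}\,H_0\subset L^\infty$ depend analytically on $(\lambda,W)$. A variation $\dot W$ at fixed $\lambda$ gives

$$\dot\mu=\kappa^{-1}\!\int\phi\chi\,\dot W,\qquad \dot\phi=-A^{-1}\big[(\dot W-\dot\mu)\phi\big]. \tag{4}$$

As in [3], we decouple (2) by sums and differences. The $E_j^2$ are the eigenvalues of $M=A^{1/2}hA^{1/2}$. In terms of its orthonormal eigenfunctions $\eta_j$,

$$u_j+v_j=E_j^{1/2}A^{-1/2}\eta_j,\qquad u_j-v_j=E_j^{-1/2}A^{1/2}\eta_j,\qquad \eta_0=\kappa^{-1/2}A^{-1/2}\phi . \tag{5}$$

We have $M\le A^2$, and $M$ has the same spectrum as $h^{1/2}Ah^{1/2}\ge h^2$. Hence

$$\epsilon_j(h)\le E_j\le\epsilon_j(A). \tag{6}$$

The identity $M=A^2-2A^{1/2}KA^{1/2}$ gives $\langle\eta,A\eta\rangle\le E+2\|K\|_\infty$. Thus $\|u-v\|$ is bounded when $E$ is bounded away from zero. Since (2) implies $(A+E)v=-K(u-v)$, it follows that

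$$\|v\|\le C/E,\qquad \|u\|^2=1+O(E^{-2}),\qquad \langle v,Uv\rangle\le C. \tag{7}$$

Along a line segment in $W$, the operators $(M+1)^{-1}=A^{-1/2}(h+A^{-1})^{-1}A^{-1/2}$ form an analytic compact self-adjoint family. The ordered nonzero levels are therefore continuous and piecewise analytic [14]. They obey the Hellmann-Feynman formula

$$\dot E=\int\left[(\dot W-\dot\mu+2\dot K)(|u|^2+|v|^2)+2\dot K\,{\rm Re}\,\bar uv\right]. \tag{8}$$

Equations (4) and (8) are the static part of the first-order expressions of [7]. We shall integrate them along the whole path from the EZC to the Popov solution.

## III. COMPUTATION OF THE THERMAL DENSITY

Fix the $\omega_i$, the coupling $\gamma=gN$, and $t=T/T_c\in(0,1)$. Here $T_c=\bar\omega(N/\zeta(3))^{1/3}$ and $\bar\omega^3=\omega_1\omega_2\omega_3$. Thus $T\sim N^{1/3}$ and $g\sim T^{-3}$. Constants may depend on $\omega_i,\gamma,t$, but not on $N$, the position or the level.

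The semiclassical density of the ideal gas is $n_T-D(U)$, where

$$n_T=\zeta(\tfrac32)\Big(\frac T{2\pi}\Big)^{3/2},\qquad D(y)=\sum_{k\ge1}\Big(\frac T{2\pi k}\Big)^{3/2}\big(1-e^{-ky/T}\big). \tag{9}$$

The function $D$ is increasing and concave, with $D(0)=0$. Bounding the sum for $D'$ by an integral gives $D'(y)\le T/(2\sqrt y)$. Therefore

$$|D(y)-D(y')|\le T\,|\sqrt y-\sqrt{y'}|,\qquad D(y)\le CT\min(\sqrt y,\sqrt T). \tag{10}$$

Let $\lambda_*=\gamma(1-t^3)$. Let $\mathcal B$ be the set of pairs $(\lambda,W)$ with $\lambda_*/2\le\lambda\le\gamma$, $\|W\|_\infty\le\delta$ and $W\to0$ at infinity. The small number $\delta$ is independent of $N$.

**Proposition.** *For large $N$ the HFB-Popov equations have exactly one solution in $\mathcal B$. It satisfies $\lambda=\lambda_*+O(T^{-1})$ and, uniformly in $\mathbf x$,*

$$\tilde n(\mathbf x)=n_T-D(U(\mathbf x))+T\,r(\mathbf x)+O(T^{3/4}). \tag{11}$$

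*The bounded function $r$ is given by (16), evaluated for the EZC.*

To prove this we write (3) without a mode sum, estimate the result, and close the self-consistency loop.

### A. An exact representation

Define

$$G(z)=\begin{pmatrix}L-z&K\\K&L+z\end{pmatrix}^{-1},\qquad R(z)=(L-z)^{-1},\qquad B=G_{11}-R=RKG_{22}KR. \tag{12}$$

By compactness of the range of $\lambda$, we can choose $c>0$ and then $\delta$ so that the following hold uniformly on $\mathcal B$:

- $L\ge2c$ and $E_1\ge2c$.
- $G(z)$ is bounded on the circle $|z|=c$.
- $\mu$ and $K\in L^2\cap L^\infty$ are bounded and have bounded derivatives in $(\lambda,W)$.

Let $P_\tau(\mathbf x)$ and $b_z(\mathbf x)$ be the diagonal kernels of $e^{-\tau L}$ and $B(z)$. With $\nu_n=2\pi nT$ we claim that

$$\tilde n=\sum_{k\ge1}P_{k/T}+T\sum_{n\ne0}b_{i\nu_n}+\frac1{2\pi i}\oint_{|z|=c}f(z)\,b_z\,dz . \tag{13}$$

Indeed, inversion in the basis $(1,\pm1)/\sqrt2$ gives

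$$G_{11}=\tfrac12A^{-1}+\tfrac12(A^{1/2}+zA^{-1/2})(M-z^2)^{-1}(A^{1/2}+zA^{-1/2}).$$

Take real modes and a real $\psi$ in the form domain of $H_0$. Put $\alpha_j=\langle u_j,\psi\rangle^2$ and $\beta_j=\langle v_j,\psi\rangle^2$. By (5) these sequences are summable, and

$$\langle\psi,G_{11}\psi\rangle=\sum_{j\ge1}\Big[\frac{\alpha_j}{E_j-z}+\frac{\beta_j}{E_j+z}\Big]+\frac{a_1}z+\frac{a_2}{z^2},$$

with $a_1=-\langle\phi,\psi\rangle\langle\chi,\psi\rangle/\kappa$ and $a_2=-\langle\phi,\psi\rangle^2/2\kappa$. Completeness of the $\eta_j$ reads $\sum_j(\alpha_j-\beta_j)=\|\psi\|^2+a_1$.

Apply the symmetric sum $T\sum_n(E\mp i\nu_n)^{-1}=f(E)+\frac12$, including $n=0$, to $\langle\psi,B\psi\rangle$ with its pole terms at zero removed. The result is

$$\sum_j\big[(\alpha_j+\beta_j)f(E_j)+\beta_j\big]-\langle\psi,f(L)\psi\rangle+\tfrac12a_1 .$$

Since $f=T/z-\frac12+z/12T+\dots$, the contour integral supplies the $n=0$ term and, in addition, $-a_1/2+a_2/12T$. The pole terms contribute $-a_2/12T$ to the sum over $n\neq0$. All terms containing $a_1$ or $a_2$ cancel.

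This proves the operator version of (13), with $f(L)=\sum_ke^{-kL/T}$. The estimates below give convergence in trace norm, so we may pass to densities.

### B. Estimates

The potential $L-H_0$ is bounded. By the Feynman-Kac formula, $P_\tau$ lies within factors $e^{\pm C\tau}$ of the Mehler kernel

$$\prod_i\Big(\frac{\omega_i}{2\pi\sinh\omega_i\tau}\Big)^{1/2}\exp\!\big[-\omega_ix_i^2\tanh(\omega_i\tau/2)\big].$$

We use this for $\tau\le1$, and $P_\tau\le e^{-2c(\tau-1)}P_1$ for $\tau\ge1$. With $P_\tau^{\rm sc}=(2\pi\tau)^{-3/2}e^{-\tau U}$ we obtain

$$P_\tau\le C\tau^{-3/2}e^{-c\tau},\qquad |P_\tau-P^{\rm sc}_\tau|\le C\min(\tau^{-1/2},\tau^{-3/2}). \tag{14}$$

Likewise $\int P_\tau$ equals $(\bar\omega\tau)^{-3}+O(\tau^{-2})$ for $\tau\le1$ and is $O(e^{-c\tau})$ for $\tau\ge1$.

On the circle and at the points $i\nu_n$, $n\ne0$, we have $\|G\|\le C/|z|$. At $i\nu_n$ this follows from a Neumann series in $K$. For the same $z$,

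$$\|R(z)\delta_{\mathbf x}\|^2\le C\int_0^\infty\tau e^{-\tau|z|}P_\tau(\mathbf x)\,d\tau\le C|z|^{-1/2}.$$

Because $K\in L^2$, the squared Hilbert-Schmidt norm of $KR$ obeys the same bound. Equation (12) now gives

$$\|b_z\|_\infty+{\rm Tr}\,|B(z)|\le C|z|^{-3/2}. \tag{15}$$

Hence the middle term of (13) is $O(T^{-1/2})$. In the last term $f$ may be replaced by $T/z$ with error $O(1)$.

In the first term, $\sum_kP^{\rm sc}_{k/T}=n_T-D(U)$ exactly. The sum of $P-P^{\rm sc}$ differs from $T$ times its $\tau$-integral by $O(T^{3/4})$. To see this, split the range at $\tau_0=T^{-1/2}$. Below $\tau_0$, both the sum and $T$ times the integral are $O(T\tau_0^{1/2})$ by (14). Above $\tau_0$, both kernels decrease in $\tau$, so the summation error is $O(\tau_0^{-3/2})$.

We have thus obtained (11) everywhere on $\mathcal B$, with

$$r=\int_0^\infty(P_\tau-P_\tau^{\rm sc})\,d\tau+\frac1{2\pi i}\oint_{|z|=c}b_z\,\frac{dz}z . \tag{16}$$

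The trace estimates give $\int\tilde n=\zeta(3)(T/\bar\omega)^3+O(T^2)$. Dominated convergence in (13) shows that $\tilde n\to0$ at infinity.

### C. Self-consistency

Consider a variation of size $\varepsilon=|\dot\lambda|+\|\dot W\|_\infty$. Duhamel's formula and positivity of the heat kernel give $|\dot P_\tau|\le C\varepsilon\tau P_\tau$. Differentiating the resolvents in (12) shows that $\dot B$ satisfies (15) with an additional factor $\varepsilon$. Therefore

$$\|\dot{\tilde n}\|_\infty\le CT\varepsilon,\qquad \Big|\int\dot{\tilde n}\Big|\le CT^2\varepsilon,\qquad \|\dot r\|_\infty\le C\varepsilon. \tag{17}$$

The map $(\lambda,W)\mapsto(\gamma-g\int\tilde n,\;2g\tilde n)$ has values $(\lambda_*+O(T^{-1}),\,O(T^{-3/2}))$. For large $N$ it maps $\mathcal B$ into itself, and by (17) it is a contraction with constant $O(T^{-1})$.

Its unique fixed point is the required solution, and it inherits the symmetries of the trap. Since $\|W\|_\infty=O(T^{-3/2})$, the last bound in (17) allows us to evaluate $r$ at $W=0$. This proves the Proposition.

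## IV. RESULTS

### A. The band of level shifts

Let $W_T=2gn_T$, which is of order $N^{-1/2}$. With the modified Bessel function $I_0$, define

$$F_{\rm circ}(y)=1-\frac1{\zeta(3/2)}\sum_{k\ge1}\frac{e^{-ky/2}}{k^{3/2}},\qquad
F_{\rm lin}(y)=1-\frac1{\zeta(3/2)}\sum_{k\ge1}\frac{e^{-ky/2}I_0(ky/2)}{k^{3/2}}. \tag{18}$$

Both functions increase from 0 to 1.

**Theorem 1.** *For the solution of Sec. III, $\Delta\mu=W_T+O(gT)$, and every level satisfies*

$$\boxed{\;W_TF_{\rm lin}(E_j^0/T)-CgT\;\le\;E_j^0-E_j\;\le\;W_TF_{\rm circ}(E_j^0/T)+CgT\;} \tag{19}$$

*Here $gT\sim N^{-2/3}$, and $C$ is independent of $j$ and $N$.*

*In an axially symmetric trap, the lowest level of each azimuthal number $m\ge1$ lies on the circular edge up to $O(gT)$. In a spherical trap, all levels with $l=0$ lie on the linear edge up to $O(gT)$.*

The two edges are $2g\bar D(E)$ and $2gD(E/2)$, where

$$\bar D(E)=\frac1\pi\int_0^\pi D(E\sin^2\theta)\,d\theta .$$

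They are the time averages of $2gD(U)$ along a linear and a circular orbit of energy $E$. The main step is to show that every approximate eigenfunction has an average between these two.

**Lemma.** *Let $\|\psi\|=1$, $E\ge c$ and $(H_0+2K_0-E)\psi=\xi$, with $\|\xi\|\le C(E^{-1}+T^{-3/2})$. Then*

$$\bar D(E)-CT\le\langle\psi,D(U)\psi\rangle\le D(E/2)+CT. \tag{20}$$

*Proof.* Let $|\mathbf x,\mathbf p\rangle$ be the coherent states of $H_0$. For a phase-space function $Y$ put

$$\hat Y=\int\frac{d^3x\,d^3p}{(2\pi)^3}\,Y\,|\mathbf x,\mathbf p\rangle\langle\mathbf x,\mathbf p|,\qquad \langle Y\rangle_H=\langle\psi,\hat Y\psi\rangle .$$

This is the mean in the Husimi probability distribution of $\psi$. Introduce variables

$$\omega_ix_i=\sqrt{2\mathcal E_i}\sin\theta_i,\qquad p_i=\sqrt{2\mathcal E_i}\cos\theta_i,\qquad \mathcal E=\sum_i\mathcal E_i .$$

The classical flow conserves each $\mathcal E_i$, and $\dot\theta_i=\omega_i$. We need three facts.

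(i) The position marginal is $|\psi|^2$ convolved with a fixed Gaussian. By (10), $D(U(\mathbf x))$ has Lipschitz constant at most $CT$. Hence $\langle\psi,D(U)\psi\rangle=\langle D(U)\rangle_H+O(T)$.

(ii) Antinormal ordering gives $\hat{\mathcal E}=H_0+\frac12\sum_i\omega_i$ and $\widehat{\mathcal E^2}=\hat{\mathcal E}^2+\sum_i\omega_i\hat{\mathcal E}_i$. Since $\|(H_0-E)\psi\|\le C$,

$$\langle(\mathcal E-E)^2\rangle_H\le CE,\qquad \langle|\sqrt{\mathcal E}-\sqrt E|\rangle_H\le C. \tag{21}$$

(iii) Let $Y$ be real, bounded and Lipschitz, with a bounded continuous derivative $\dot Y$ along the flow. Coherent states follow the flow exactly, so $|\langle\dot Y\rangle_H|=2|{\rm Im}\langle H_0\psi,\hat Y\psi\rangle|$. Inserting the equation for $\psi$ gives

$$|\langle\dot Y\rangle_H|\le2\|[K_0,\hat Y]\|+2\|\xi\|\sup|Y|\le C\,{\rm Lip}\,Y+2\|\xi\|\sup|Y|. \tag{22}$$

For the last inequality, note that $e^{i\mathbf k\cdot\mathbf x}$ translates coherent states in momentum, so $\|[e^{i\mathbf k\cdot\mathbf x},\hat Y]\|\le|\mathbf k|\,{\rm Lip}\,Y$. The identity $A\partial_i\phi_0=-\omega_i^2x_i\phi_0$ shows that $\phi_0$, and hence $K_0$, is bounded in the Sobolev space $H^3$. The Fourier transform of $K_0$ is therefore integrable against $|\mathbf k|$.

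Now let $w(\theta)$ be continuous and $\pi$-periodic, with mean zero and $|w|\le D(E)$. Let $\tilde w$ be its primitive with $\tilde w(0)=0$, and choose

$$Y=\sum_i\frac{\mathcal E_i\,\tilde w(\theta_i)}{\omega_i\max(\mathcal E,E)} .$$

Then $\sup|Y|\le CD(E)$ and ${\rm Lip}\,Y\le CD(E)/\sqrt E\le CT$. By (10), $\|\xi\|D(E)\le CT$, so (22) gives $\langle\dot Y\rangle_H=O(T)$.

The function $\dot Y$ differs from $\sum_i(\mathcal E_i/\mathcal E)w(\theta_i)$ by at most $D(E)(1-\mathcal E/E)_+\le2T|\sqrt{\mathcal E}-\sqrt E|$. With (21) we conclude that

$$\Big\langle\sum_i\frac{\mathcal E_i}{\mathcal E}\,w(\theta_i)\Big\rangle_H=O(T). \tag{23}$$

Each term involves only one angle, which is why no small denominators appear.

Finally write $U=\mathcal ES$, with $S=\sum_i(\mathcal E_i/\mathcal E)\sin^2\theta_i\in[0,1]$. By (10) and (21), replacing $D(U)$ by $D(ES)$ changes its mean by $O(T)$. Concavity gives

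$$\sum_i\frac{\mathcal E_i}{\mathcal E}D(E\sin^2\theta_i)\le D(ES)\le D(E/2)+ED'(E/2)\big(S-\tfrac12\big). \tag{24}$$

Apply (23) on the left with $w=D(E\sin^2\theta)-\bar D(E)$, and on the right with $w=ED'(E/2)(\sin^2\theta-\frac12)$. Both choices satisfy $|w|\le D(E)$. This proves (20). ∎

*Proof of Theorem 1.* Keep $\lambda$ at its self-consistent value and replace $W$ by $sW$, $0\le s\le1$. The path lies in $\mathcal B$. By (11),

$$W=W_T-2gD(U)+O(gT)$$

uniformly in space. Moreover $\|D(U)\phi\|\le T\|\sqrt U\phi\|\le CT$. Equation (4) then gives

$$\dot\mu=W_T+O(gT),\qquad \|\dot K\|_\infty=O(gT).$$

Integration of the first relation proves the statement about $\Delta\mu$.

In (8) the constant $W_T$ cancels. Put $\psi=u/\|u\|$. By (7), (10) and $\langle\psi,U\psi\rangle\le CE$,

$$\dot E_j=-2g\langle\psi,D(U)\psi\rangle+O(gT). \tag{25}$$

The first equation in (2) becomes

$$(H_0+2K_0-E_j-\mu)\psi=-Kv/\|u\|-(sW+2K-2K_0)\psi .$$

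The right-hand side has norm $O(E_j^{-1}+T^{-3/2})$, so the Lemma applies at energy $E_j+\mu$. By (6) this energy is $E_j^0+O(1)$. By (10), replacing it by $E_j^0$ changes the bounds in (20) by $O(T)$. Integrating (25) over $s$ proves (19).

For the circular edge, take the lowest level in sector $m$ and let $\rho$ be the distance from the axis. By (6), $\langle\psi,H_0\psi\rangle=m\omega_\rho+O(1)$. In this sector

$$H_0\ge m\omega_\rho+\tfrac12(\omega_\rho\rho-m/\rho)^2+\tfrac12\omega_z^2z^2 .$$

Thus $(\rho-\sqrt{m/\omega_\rho})^2+z^2$ has bounded mean, and so does $|\sqrt U-\sqrt{E/2}|$. By (10), $\langle\psi,D(U)\psi\rangle=D(E/2)+O(T)$ along the whole path.

For the linear edge, let the trap be spherical and $l=0$, and put $\boldsymbol\Lambda=\mathbf x\times\mathbf p$. The operator $\widehat{\Lambda^2}$ differs from the squared angular momentum by terms bounded by $CH_0$. Hence $\langle\Lambda^2\rangle_H\le CE$.

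At each phase-space point choose $k$ with $\mathcal E_k\ge\mathcal E/3$. From $\omega|x_ip_k-x_kp_i|=2\sqrt{\mathcal E_i\mathcal E_k}\,|\sin(\theta_i-\theta_k)|$ we get

$$\sqrt{\mathcal E_i/\mathcal E}\;\big||\sin\theta_i|-|\sin\theta_k|\big|\le C\Lambda/\mathcal E .$$

The first two members of (24) therefore both lie within $CT\sqrt E\min(1,\Lambda/\mathcal E)$ of $D(E\sin^2\theta_k)$. The region $\mathcal E<E/2$ has probability at most $C/E$ by (21), so the mean of this error is $O(T)$. The lower bound in (20) is thus an equality up to $O(T)$. ∎

The standard expansion of the Bose function gives, for all $y\ge0$,

$$D(y)=\frac{T\sqrt{2y}}{2\pi}+O(T^{1/2}y). \tag{26}$$

For $1\ll E_j^0\ll T$ the band therefore reduces to

$$\frac{2\sqrt2}{\pi}-o(1)\;\le\;\frac{\pi\,(E_j^0-E_j)}{gT\sqrt{E_j^0}}\;\le\;1+o(1).$$

Since $2\sqrt2/\pi\approx0.90$, each shift in this range is fixed to about ten percent, whatever the anisotropy. The same expansion shows that every sufficiently high fixed level is shifted by exactly the order $N^{-2/3}$. Over the whole spectrum, (19) gives $\sup_j|E_j-E_j^0|=W_T+O(gT)$.

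### B. Low-lying modes and Kohn's theorem

For the lowest levels the $O(gT)$ term in (19) is the leading one, and we now compute it. Define

$$\Gamma=r-\frac{\sqrt{2U}}{2\pi}=\int_0^\infty\big[P_\tau-(2\pi\tau)^{-3/2}\big]d\tau+\frac1{2\pi i}\oint_{|z|=c} b_z\frac{dz}z . \tag{27}$$

For an EZC mode put $n_j=|u_j|^2+|v_j|^2$ and

$$\vartheta_j=n_j-4\lambda\phi A^{-1}\big[\phi\,(n_j+{\rm Re}\,\bar u_jv_j)\big],\qquad \Theta_j=\vartheta_j-\kappa^{-1}\phi\chi\int\vartheta_j .$$

All these quantities are evaluated at $W=0$.

**Theorem 2.** *A fixed level which is nondegenerate in its symmetry sector at $\lambda_*$ satisfies*

$$E_j-E_j^0=2gT\int\Gamma\,\Theta_j+O(N^{-3/4}). \tag{28}$$

*The constant in the remainder may depend on $j$. For the dipole mode along $x_i$,*

$$E_{\rm dip}-\omega_i=\frac{gT}{\omega_i}\int\Gamma\,\partial_i^2(\phi_0^2)+O(N^{-3/4}). \tag{29}$$

*As $\lambda\to0$, the coefficient of $gT$ in (29) tends to $-(\bar\omega/2\pi)^{3/2}J_i$, where*

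$$J_i=\int_0^\infty\left[\frac{1-q_i}{\sqrt{(1-q_1)(1-q_2)(1-q_3)}}-1\right]d\tau,\qquad q_k=e^{-\omega_k\tau}. \tag{30}$$

*Proof.* Substituting (4) into (8) gives $\dot E_j=\int\dot W\Theta_j$ at $W=0$. Here $\int\Theta_j=0$, and $(1+U)\Theta_j$ is integrable. By analyticity the second-order remainder is $O(\|W\|_\infty^2)=O(N^{-1})$. Equations (11) and (26) give

$$W=W_T+2gT\,\Gamma+O(gT^{3/4}+gT^{1/2}U),$$

and (28) follows.

For smooth compactly supported $W$ with the reflection symmetries of the trap,

$$h(x_i\phi)=-\partial_i\phi,\qquad A\,\partial_i\phi=-(\omega_i^2x_i+\partial_iW)\phi .$$

At $W=0$ these identities exhibit the Kohn mode, with $E=\omega_i$, $u-v\propto x_i\phi$ and $u+v\propto-\partial_i\phi$. It is the lowest mode odd in $x_i$, and it is nondegenerate. This follows from the Perron-Frobenius theorem, because $h^{-1}A^{-1}$ improves positivity on the half-space $x_i>0$ and $x_i\phi$ is positive there.

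For $W\ne0$, pairing the two identities with (2) gives

$$(E^2-\omega_i^2)\langle x_i\phi,u+v\rangle=\langle\phi\,\partial_iW,u+v\rangle .$$

To first order, $E^2-\omega_i^2=\int W\partial_i^2(\phi_0^2)$. This identifies $\Theta_{\rm dip}=\partial_i^2(\phi_0^2)/2\omega_i$ and proves (29).

For small $\lambda$, enlarge the circle in (27) to radius $\frac12\min_i\omega_i$. It crosses only the pole at the lowest eigenvalue of $L$. The residue removes the ground-state term from $P_\tau$, and on the new circle $b_z=O(\lambda^2)$.

The subtracted integrand is bounded by $C(1+U)\tau^{-1/2}$ for $\tau\le1$, and by $C\tau^{-3/2}$ for $\tau\ge1$, uniformly in small $\lambda$. Also, $\phi_0$ converges to the oscillator ground state in ${\rm Dom}\,H_0$. By dominated convergence we may set $\lambda=0$. Mehler's formula and a Gaussian integration then give

$$\int P_\tau\,\partial_i^2(\phi_0^2)=-\omega_i(1-q_i)\prod_k\Big[\frac{\omega_k}{2\pi(1-q_k)}\Big]^{1/2}.$$

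Subtracting the ground-state term, which is the value at $\tau=\infty$, yields (30). The spatially constant term in (27) does not contribute. ∎

For the radial mode of an axially symmetric trap,

$$J_\rho=\frac1{\omega_z}\int_0^1\big[(1-q)^{-1/2}-1\big]\frac{dq}q=\frac{2\ln2}{\omega_z}.$$

In a spherical trap with oscillator length $d$, the leading weak-coupling shift is therefore

$$E_{\rm dip}-\omega\simeq-2\ln2\,\sqrt{2/\pi}\;\frac ad\,T .$$

For the axial mode, $\omega_zJ_z\to-(2-2\ln2)$ as $\omega_\rho/\omega_z\to\infty$. At weak coupling the violation of Kohn's theorem thus *changes sign* with the anisotropy: in a sufficiently elongated trap the axial frequency is raised. This upward shift of order $gT$ also shows that the error term in (19) cannot be replaced by $o(gT)$.

### C. The high-energy limit at any atom number

The limit expected in [5] can be proved without taking $N$ large. In this subsection constants may depend on the solution.

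**Theorem 3.** *For any $N$, $T$, coupling and anisotropy, every HFB-Popov solution satisfies $0<\Delta\mu<\sup W$. As $j\to\infty$,*

$$E_j^0-E_j\to\Delta\mu,\qquad -CE_j^{-3/2}\le E_j-\epsilon_j(L)\le0 . \tag{31}$$

The $\epsilon_j(L)$ are the Hartree-Fock levels used for comparison in [5].

*Proof.* Along the path $sW$, Eq. (4) expresses $\dot\mu$ as an average of $W$ with strictly positive weight. Since $W$ is nonnegative and not constant, the first assertion follows.

We next use a Morawetz multiplier. Suppose $\|\psi\|\le C$ and $\|(H_0-E)\psi\|\le C$, with $E\ge1$. Put $\langle x\rangle=(1+\mathbf x^2)^{1/2}$ and $\mathbf F=\mathbf x/\langle x\rangle$. Integration by parts gives

$${\rm Re}\big\langle\mathbf F\!\cdot\!\nabla\psi+\tfrac12(\nabla\!\cdot\!\mathbf F)\psi,(H_0-E)\psi\big\rangle
=\tfrac12\int\Big[\sum_{ik}\partial_iF_k\,\partial_i\bar\psi\,\partial_k\psi-\big(\mathbf F\!\cdot\!\nabla U+\tfrac14\nabla^2\nabla\!\cdot\!\mathbf F\big)|\psi|^2\Big].$$

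The matrix $\partial_iF_k$ is at least $\langle x\rangle^{-3}$, and all other terms are $O(\sqrt E)$. Hence $\int\langle x\rangle^{-3}|\nabla\psi|^2\le C\sqrt E$. Pairing $(H_0-E)\psi$ with $\langle x\rangle^{-3}\psi$ now gives

$$\int\langle x\rangle^{-3}|\psi|^2\le CE^{-1/2}. \tag{32}$$

Multiply the off-diagonal $K$ in (2) by $s\in[0,1]$, keeping $L$ fixed. This connects $\epsilon_j(L)$ to $E_j$, and the arguments of Sec. II apply with $h$ and $A$ replaced by $L\mp sK$. Since $v=-s(L+E)^{-1}Ku$,

$$\dot E=-2s\langle Ku,(L+E)^{-1}Ku\rangle .$$

By (32) and the decay of $K$, $\|Ku\|^2\le CE^{-1/2}$. This proves the second statement in (31).

Finally, switch on $W+2K$ linearly, starting from $H_0$. This potential is bounded and vanishes at infinity. By (32) its expectation in high eigenstates tends to zero, uniformly along the path. Hence $E_j=\epsilon_j(H_0)-\mu+o(1)$. The same argument gives $E_j^0=\epsilon_j(H_0)-\mu_0+o(1)$, and subtraction completes the proof. ∎

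## V. CONCLUSIONS

We have replaced the numerical test of the EZC approximation by an estimate valid for every level. The constant part of the thermal mean field is absorbed by the chemical potential. The remainder lowers a level by an orbital average of the deficit of thermal density, and concavity places that average between its values on linear and circular orbits. The crossover to the limiting shift $\Delta\mu$ occurs at $E\sim T$. The low-lying shifts, including the Kohn violation, are determined at leading order by the zero-temperature condensate alone.

Theorems 1 and 2 hold at fixed $gN$, fixed anisotropy and fixed $T/T_c<1$. Their constants have not been evaluated numerically and are not claimed to be uniform in the Thomas-Fermi limit or at extreme anisotropy. Uniqueness has been shown only within $\mathcal B$. All statements concern the HFB-Popov equations. A comparison with measured collective frequencies must also include the motion of the thermal cloud [7].
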